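\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\tr}{tr}

\title[Extreme eigenvalues of Harper's matrix]{A trace proof of the
bounds on the extreme eigenvalues and vectors of Harper's matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bump, Diaconis, Hicks, Miclo and Widom showed that the extreme
eigenvalues of Harper's matrix, suitably scaled, converge to those of
the harmonic oscillator. We give a short proof, with a smaller error
term. Sampled Hermite functions supply the expected eigenvalues. These
use up so much of the Golden--Thompson bound on the heat trace that
there is no room for another. The trace identity behind the argument
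also gives short proofs of their other two eigenvalue bounds.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

For $n\ge2$, let $M_n$ be the $n\times n$ matrix which acts on
functions on $\mathbb Z/n\mathbb Z$ by
\begin{equation}\label{M}
(M_nu)(j)=\frac14\bigl(u(j-1)+u(j+1)\bigr)
+\frac12\cos\Bigl(\frac{2\pi j}{n}\Bigr)u(j).
\end{equation}
It is the sum of a circulant $C$ and a diagonal matrix $D$, each with
eigenvalues $\frac12\cos(2\pi j/n)$. We list the eigenvalues of a
Hermitian matrix as $\lambda_1\ge\dots\ge\lambda_n$. Weyl's inequality
gives only $\lambda_1(M_n)\le1$. Bump, Diaconis, Hicks, Miclo and Widom
\cite{BDHMW} improved on this in three theorems, by three separate
methods. This paper proves all three, with the same numbering, from one
observation. A circulant is constant along its main diagonal, so
\begin{equation}\label{id}
\tr(CD)=\frac1n\,\tr C\,\tr D
\qquad\text{for every circulant $C$ and diagonal $D$.}
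\end{equation}

Applied to spectral projections, \eqref{id} gives a bound for general
$C$ and $D$.

\begin{theorem}\label{T1}
Suppose that $C$ is a Hermitian circulant and $D$ is real and diagonal,
both of size $n$. For positive integers $k,k'$ with $kk'<n$, put
$a=\lambda_1(D)-\lambda_{k+1}(D)$ and
$b=\lambda_1(C)-\lambda_{k'+1}(C)$. Then
\[
\lambda_1(C+D)\le\lambda_1(C)+\lambda_1(D)
-\min\{a,b\}\Bigl(1-\sqrt{kk'/n}\Bigr).
\]
\end{theorem}

This contains Theorem 1 of \cite{BDHMW}, where the last factor is the
smaller number $\frac12(1-\sqrt{kk'/n})^2$.

\begin{example}\label{Ex}
For $M_n$ and $k=k'$ we have $a=b=\sin^2(\pi\lceil k/2\rceil/n)$.
Taking $k=\lfloor\frac23\sqrt n\rfloor$ gives
$\lambda_1(M_n)\le1-(\pi^2/27-o(1))/n$. The corresponding constant in
\cite{BDHMW} is $\pi^2/128$.
\end{example}

Applied to exponentials, \eqref{id} gives the sharp asymptotics, which
are our main concern. Put $h=\sqrt{2\pi/n}$. For $k\ge1$ let $\psi_k$
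be the Hermite function $(x-\frac d{dx})^{k-1}e^{-x^2/2}$, scaled to
have norm one in $L^2(\mathbb R)$. It is a polynomial times
$e^{-x^2/2}$, and
\begin{equation}\label{herm}
-\psi_k''+x^2\psi_k=(2k-1)\psi_k.
\end{equation}

\begin{theorem}\label{T2}
Fix $k\ge1$ and put $\mu_k=(2k-1)\pi/2$. As $n\to\infty$,
\[
\lambda_k(M_n)=1-\frac{\mu_k}n+O\Bigl(\frac1{n^2}\Bigr),\qquad
\lambda_{n+1-k}(M_n)=-1+\frac{\mu_k}n+O\Bigl(\frac1{n^2}\Bigr).
\]
For large $n$ both eigenvalues are simple. The vectors
\[
\bigl(\psi_k(jh)\bigr)_{-n/2\le j<n/2}\qquad\text{and}\qquad
\bigl((-1)^j\psi_k((j-n/2)h)\bigr)_{0\le j<n},
\]
scaled to have Euclidean norm one, are within $O(1/n)$ of
corresponding unit eigenvectors.
\end{theorem}

The $\mu_k$ are the eigenvalues of the oscillator
$-\frac14\frac{d^2}{dx^2}+\pi^2x^2$. In \cite{BDHMW} the errors are
$o(1/n)$ for the eigenvalues and $o(1)$ for the eigenvectors.

The third result holds for each $n$. It was proved in \cite{BDHMW},
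with an unspecified constant, by means of an absorbing Markov chain.
Here it is read off from Theorem \ref{T1}.

\begin{theorem}\label{T3}
For every $n\ge2$, $\lambda_1(M_n)\le1-\frac1{40n}$. The same holds
after any permutation of the diagonal entries.
\end{theorem}

Section \ref{S2} reviews earlier work and says which ideas are
borrowed. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the three
proofs, and Section \ref{S4} does not depend on the other two. Its one
tool beyond calculus and the spectral theorem for matrices is the
Golden--Thompson inequality, whose classical proof is recalled in
Section \ref{S6}.

\section{Background}\label{S2}

The matrix $M_n$ is a Fourier transform of simple random walk on the
Heisenberg group mod $n$, and its extreme eigenvalues enter the analysis
of that walk \cite{Exercise}. It is also a finite form of Harper's
operator. See \cite{HS} for the semiclassical theory of this operator
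and \cite{BZ} for close estimates of its norm.

Theorem \ref{T2} has an easy half and a hard half. The easy half is that
sampled Hermite functions are approximate eigenvectors, so that each
predicted value has an eigenvalue near it. Strohmer and Wertz \cite{SW}
give these approximate eigenvectors at both ends of the spectrum. Our
Proposition \ref{P1} is the usual Taylor argument for this, as in
\cite{KPV}.

The hard half is that there are no other eigenvalues near the edge. In
\cite{BDHMW} this is shown by embedding $\mathbb C^n$ in
$L^2(\mathbb R)$ through trigonometric interpolation, proving that
vectors of bounded energy have strongly convergent subsequences, and
identifying the limits. For related operators on infinite lattices,
Klein and Rosenberger \cite{KR} use microlocal analysis, and Nakamura
and Tadano \cite{NT} prove norm convergence of resolvents. The recent
proof of Keller, Pettinari and van de Ven \cite{KPV} cuts the line at
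the zeros of a Hermite polynomial and builds a positive supersolution
on each piece.

We replace this half by a count. The inequality of Golden \cite{Golden}
and Thompson \cite{Thompson} states that, for Hermitian matrices $A$ and
$B$ of the same size,
\begin{equation}\label{GT}
\tr e^{A+B}\le\tr(e^Ae^B).
\end{equation}
Using it to bound a quantum partition function by the classical one is
an old idea; see also \cite{Symanzik}. The closest argument known to us
is that of Frank and Lieb \cite{FL}. They combine \eqref{GT} with the
constant modulus of the Fourier kernel, which amounts to \eqref{id}, to
prove an entropic uncertainty principle. They also note that their
bound becomes sharp for the oscillator at high temperature. Checking a
list of eigenvalues for omissions against a trace is familiar in
numerical work, for example \cite{SU}. What we have not seen before is
the use of \eqref{GT} for such a check. It works because, at high
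temperature, the loss in \eqref{GT} for the oscillator is less than the
contribution of a single eigenvalue.

In the proof of Theorem \ref{T1}, the Hilbert--Schmidt bound on a
product of projections is that of Donoho and Stark \cite{DS}. The bound
on their sum is a known form of the Landau--Pollak inequality
\cite{LP,MI}. Both are proved below.

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $P$ be the orthogonal projection onto $k$ coordinate vectors
belonging to the $k$ largest eigenvalues of $D$. Let $Q$ be the
orthogonal projection onto $k'$ Fourier vectors belonging to the $k'$
largest eigenvalues of $C$. Then $P$ is diagonal and $Q$ is a
circulant. With $\rho=\sqrt{kk'/n}$, \eqref{id} gives
\[
\|PQ\|^2\le\tr\bigl(PQ(PQ)^*\bigr)=\tr(QP)=\rho^2.
\]
So $|\langle Px,Qx\rangle|\le\rho\|Px\|\|Qx\|$ for every vector $x$,
and
\[
\|(P+Q)x\|^2\le(1+\rho)\bigl(\|Px\|^2+\|Qx\|^2\bigr)
=(1+\rho)\langle(P+Q)x,x\rangle.
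\]
Taking $x$ to be an eigenvector shows that $\lambda_1(P+Q)\le1+\rho$.
Therefore, as quadratic forms,
\begin{align*}
(\lambda_1(D)I-D)+(\lambda_1(C)I-C)
&\ge a(I-P)+b(I-Q)\\
&\ge\min\{a,b\}\,(2I-P-Q)\\
&\ge\min\{a,b\}\,(1-\rho)I.
\end{align*}
This is the assertion of the theorem.\qed

\begin{remark}
Replacing $C,D$ by $-C,-D$ gives the matching lower bound for
$\lambda_n(C+D)$.
\end{remark}

\section{The harmonic oscillator from a trace}\label{S4}

Index $\mathbb Z/n\mathbb Z$ by $-n/2\le j<n/2$ and put $x_j=jh$, so
that $hx_j=2\pi j/n$. By \eqref{M},
\[
H:=\frac{2n}\pi(I-M_n)=K+V,
\]
where $K$ is the circulant
\[
(Ku)(j)=\frac{2u(j)-u(j-1)-u(j+1)}{h^2}
\]
and $V$ is diagonal with entries $v(x_j)$, for
$v(x)=(2-2\cos hx)/h^2$. The numbers $v(x_j)$ are also the eigenvalues
of $K$. Taylor's theorem and $|hx_j|\le\pi$ give
\begin{equation}\label{v}
|v(x)-x^2|\le\frac{h^2x^4}{12},\qquad
v(x_j)=\frac4{h^2}\sin^2\frac{hx_j}2\ge\frac4{\pi^2}x_j^2.
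\end{equation}
Let $E_1\le\dots\le E_n$ be the eigenvalues of $H$. Since
$\lambda_k(M_n)=1-\pi E_k/(2n)$, we must show that $E_k=2k-1+O(1/n)$.
This will follow from two facts.

\begin{proposition}\label{P1}
Fix $k\ge1$ and let $u_k(j)=\sqrt h\,\psi_k(x_j)$. Then $\|u_k\|\to1$
and
\begin{equation}\label{res}
\|Hu_k-(2k-1)u_k\|=O(1/n).
\end{equation}
In particular, $H$ has an eigenvalue within $O(1/n)$ of $2k-1$.
\end{proposition}

\begin{proposition}\label{P2}
For fixed $t>0$, $\ \tr e^{-tH}\le\dfrac1{2t}+o(1)$.
\end{proposition}

\subsection{The largest eigenvalues}\label{S4.1}

\begin{proof}[Proof of Proposition \ref{P1}]
Write $\psi=\psi_k$. The quantity $\|u_k\|^2=h\sum_j\psi(x_j)^2$ is a
Riemann sum for a function with Gaussian decay, and tends to
$\int\psi^2=1$. For $h\le1$, the second difference quotient of $\psi$
at $x$ differs from $\psi''(x)$ by at most
$\frac{h^2}{12}\max_{|y-x|\le1}|\psi^{(4)}(y)|$. With \eqref{herm} and
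\eqref{v} this gives, uniformly in $x$,
\[
\frac{2\psi(x)-\psi(x-h)-\psi(x+h)}{h^2}+v(x)\psi(x)
=(2k-1)\psi(x)+O\bigl(h^2e^{-x^2/4}\bigr).
\]
At $x=x_j$ the left side is $h^{-1/2}(Hu_k)(j)$, except at the first
and last index, where a neighbor wraps around. The discrepancy there
involves only values of $\psi$ at points with
$|x|\ge\sqrt{\pi n/2}-h$, so it is exponentially small in $n$. Square
and sum over $j$. Since $h\sum_je^{-x_j^2/2}=O(1)$ and $h^2=2\pi/n$, we
get \eqref{res}. The last assertion holds because
$\|Hu-Eu\|\ge\min_i|E_i-E|\,\|u\|$ for all $u$ and $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
The matrix $e^{-tK}$ is a circulant and $e^{-tV}$ is diagonal. By
\eqref{GT} and \eqref{id},
\[
\tr e^{-tH}\le\frac1n\tr e^{-tK}\,\tr e^{-tV}
=\frac1{2\pi}\Bigl(h\sum_je^{-tv(x_j)}\Bigr)^2.
\]
By \eqref{v} and dominated convergence, the expression in parentheses
tends to $\int e^{-tx^2}dx=\sqrt{\pi/t}$.
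\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for the largest eigenvalues]
Fix $k$. As $t\downarrow0$,
\[
\frac1{2t}-\sum_{l=1}^\infty e^{-(2l-1)t}
=\frac1{2t}-\frac1{2\sinh t}\longrightarrow0,
\qquad\text{while}\qquad e^{-2kt}\longrightarrow1.
\]
So we can fix $t>0$, and then $N\ge k$, such that
\begin{equation}\label{room}
e^{-2kt}+\sum_{l=1}^Ne^{-(2l-1)t}>\frac1{2t}.
\end{equation}
By Proposition \ref{P1}, $H$ has eigenvalues $2l-1+O(1/n)$ for
$l=1,\dots,N$, and these are distinct for large $n$. Suppose that one
of the other $n-N$ eigenvalues, counted with multiplicity, is at most
$2k$. Then $\tr e^{-tH}$ is at least the left side of \eqref{room},
less $O(1/n)$. For large $n$ this contradicts Proposition \ref{P2}.

Thus for large $n$ exactly $k$ eigenvalues are at most $2k$, namely
those found near $1,3,\dots,2k-1$. Hence $E_k=2k-1+O(1/n)$, this
eigenvalue is simple, and $|E_i-(2k-1)|\ge1$ for all $i\ne k$. The last
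inequality shows that the component of $u_k$ orthogonal to the $k$th
eigenvector has norm at most $\|Hu_k-(2k-1)u_k\|=O(1/n)$. As
$\|u_k\|\to1$, the claim about eigenvectors follows.
\end{proof}

\subsection{The smallest eigenvalues}\label{S4.2}

Now index by $0\le j<n$ and take
\[
x_j=(j-n/2)h,\qquad H=\frac{2n}\pi(I+M_n),\qquad
u_k(j)=(-1)^j\sqrt h\,\psi_k(x_j).
\]
Then $H=K+V$, with $(Ku)(j)=(2u(j)+u(j-1)+u(j+1))/h^2$ and $V$ diagonal.
The entries of $V$ and the eigenvalues of $K$ are again
\[
\frac{2+2\cos(2\pi j/n)}{h^2}=v(x_j),
\]
and again $|hx_j|\le\pi$. So the proof of Proposition \ref{P2} is
unchanged. In the proof of Proposition \ref{P1}, the factor $(-1)^j$
turns $K$ into the same second difference as before. The terms which
wrap around are exponentially small whatever their signs, so the parity
of $n$ plays no part. The count in Section \ref{S4.1} used only the two
propositions, and gives $E_k=2k-1+O(1/n)$ together with simplicity and
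the eigenvector. Since now $\lambda_{n+1-k}(M_n)=-1+\pi E_k/(2n)$, the
proof of Theorem \ref{T2} is complete.\qed

\section{A bound for every $n$}\label{S5}

To prove Theorem \ref{T3}, take $k=k'=\lceil\sqrt n/2\rceil$ and
$\rho=k/\sqrt n$. Then $\frac12\le\rho\le\frac9{10}$. Indeed
$\rho<\frac12+n^{-1/2}$, which settles $n\ge7$, and for $n=2,\dots,6$
the values of $k$ are $1,1,1,2,2$. The gaps in Example \ref{Ex} satisfy
\[
a=b=\sin^2(\pi\lceil k/2\rceil/n)\ge(k/n)^2=\rho^2/n,
\]
and do not depend on the order of the diagonal entries. Theorem
\ref{T1} gives
\[
\lambda_1(M_n)\le1-\frac{\rho^2(1-\rho)}n\le1-\frac1{40n},
\]
as required.\qed

\begin{remarks}
\begin{enumerate}
\item Theorem 3 of \cite{BDHMW} is stated for $n\ge1$. The case $n=1$
is a matter of convention. If $M_1$ is taken to be the diagonal entry
$\frac12$, our bound holds trivially. Formula \eqref{M} would give
$M_1=1$, and then this case must be left out.
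\item Proposition \ref{P2} also ignores the order of the diagonal
entries. Using $e^{-tE_1}\le\tr e^{-tH}$ at $t=e/2$ gives
$\lambda_1\le1-(\pi/e-o(1))/n$, uniformly over all orderings.
\end{enumerate}
\end{remarks}

\section{The Golden--Thompson inequality}\label{S6}

For completeness, here is the standard proof of \eqref{GT}. It goes
back to Dyson; see \cite{FT} for the history.

Let $X$ be a square matrix. We claim that
$|\tr X^{2m}|\le\tr(XX^*)^m$. Among the words $W$ of length $2m$ in the
letters $X,X^*$ which maximize $|\tr W|$, choose one with the most
changes of letter, read cyclically. It suffices to show that $W$
alternates. If it does not, rotate it so that its two middle letters
agree, and cut it into halves, $W=YZ$. By Cauchy--Schwarz,
$|\tr W|^2\le\tr(YY^*)\tr(ZZ^*)$, so the words $YY^*$ and $ZZ^*$ are
also maximizers. If $Y$ and $Z$ have $y$ and $z$ internal changes, these
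two words have $2y+2$ and $2z+2$ cyclic changes, while $W$ has at most
$y+z+1$. This contradicts the choice of $W$.

For Hermitian $R$ and $S$, the claim with $X=RS$ reads
$|\tr(RS)^{2m}|\le\tr(R^2S^2)^m$. Iterating,
$|\tr(RS)^N|\le\tr(R^NS^N)$ for $N=2,4,8,\dots$. Take $R=e^{A/N}$ and
$S=e^{B/N}$. Then $RS=I+(A+B)/N+O(N^{-2})$, so $(RS)^N\to e^{A+B}$, and
\eqref{GT} follows.\qed

\end{document}
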